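# The Typical Number of Fixed Points in Chaotic Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single realization of the canonical random neural network has exponentially many fixed points, with probability tending to one, if and only if its parameters lie in the chaotic phase of mean-field theory. This holds for every strength of static input. Earlier calculations for this model concern the mean over realizations. Without input, we show that the rate and the fixed point distribution they predict are those of a typical network, both near the transition and at strong coupling. With input, the predicted count exceeds the typical one by an exponential factor throughout the chaotic phase.

---

The fixed points of high-dimensional random systems are usually counted with the Kac-Rice formula, which yields an average over the disorder. An exponentially large average can be carried by rare realizations. It then says little about any network that one will actually draw.

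Here, we address this problem for the model of Sompolinsky, Crisanti, and Sommers [1],

$$\dot x_i=y_i(\mathbf x)=-x_i+\sum_{j=1}^NJ_{ij}\phi(x_j)+\eta_i, \tag{1}$$

with $\phi=\tanh$ and independent $J_{ij}\sim\mathcal N(0,g^2/N)$, $\eta_i\sim\mathcal N(0,D)$, where $g>0$ and $D\ge0$. We write $n_\beta$ for the centered Gaussian density of variance $\beta$ and $\langle\cdot\rangle_\beta$ for its average. Let $\beta_0$ be the largest solution of the first equation in

$$\beta_0=g^2\langle\phi^2\rangle_{\beta_0}+D,\qquad R^2=g^2\langle\phi'^2\rangle_{\beta_0}. \tag{2}$$

Dynamical mean-field theory places the chaotic phase at $R>1$ [1,2], and we take this as its definition. For $D=0$ it means $g>1$.

Wainrib and Touboul [3] proposed that chaos comes with an exponentially large number $N_{\rm fp}$ of fixed points. Stubenrauch, Keup, Kurth, Helias, and van Meegen [4] computed the growth rate of the mean number, and the mean distribution, for general $g$ and $D$. They expected the distribution to be typical. They also reported a regime with exponentially many fixed points but no chaos. Touboul [5] recently proved their formula for the mean number at $D=0$. Takeuchi, Takahashi, and Kabashima [6] extended the calculation to partially symmetric couplings and left the typical count open. A mean bounds the typical count only from above, so these results do not show that a typical network has exponentially many fixed points.

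In this Letter, we prove the missing lower bound. We first locate the transition in the typical count. We then compare typical and mean behavior, and finally outline the method. All proofs are in the Supplemental Material (Secs. A to C).

*Number of fixed points.*—We abbreviate "with probability tending to one as $N\to\infty$" by w.h.p. With $w_\alpha=\sqrt{1+\alpha\phi'^2}$, the rate found in [4] has the variational form

$$c=\sup_{\alpha\ge0,\,\beta>0}\ \inf_{\gamma\in\mathbb R}\Phi,\qquad \Phi(\alpha,\beta,\gamma)=\frac{\gamma-\alpha}{2g^2}-\frac{D\gamma}{2\beta g^2}+\ln\big\langle w_\alpha e^{-\gamma\phi^2/2\beta}\big\rangle_\beta . \tag{3}$$

Our main result covers all $g$ and $D$. If $R\le1$, then

$$\tfrac1N\ln N_{\rm fp}\to0\quad\text{in probability}. \tag{4}$$

If $R>1$, then for every $\varepsilon>0$, w.h.p.,

$$c_--\varepsilon\le\tfrac1N\ln N_{\rm fp}\le c+\varepsilon,\qquad c_-=\max_{\alpha\ge0}\Big[\langle\ln w_\alpha\rangle_{\beta_0}-\frac{\alpha}{2g^2}\Big]>0 \tag{5}$$

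[Secs. A, B, C.1]. The maximum is positive because the bracket vanishes at $\alpha=0$ with slope $(R^2-1)/2g^2$.

Fixed points therefore proliferate exactly at the transition to chaos. For $D>0$, Eq. (4) also holds with $N_{\rm fp}$ replaced by its mean. Hence the non-chaotic regime of positive complexity, marked $(\ast)$ in Fig. 1(f) of [4], does not exist, either typically or on average.

*Networks without input.*—There are constants $g_1>1$ and $g_2<\infty$ such that, for $D=0$ and $g\in(1,g_1)\cup(g_2,\infty)$,

$$\tfrac1N\ln N_{\rm fp}\to c\quad\text{in probability} \tag{6}$$

[Secs. C.2 to C.4]. The asymptotic forms $c\simeq(2/3)^4(g-1)^3$ for $g\to1$ [4,5] and $c\to\ln[e^{-1/\pi}+\operatorname{erf}(\pi^{-1/2})]$ for $g\to\infty$ [4] thus describe individual networks.

So does the distribution found in [4]. Each optimizer $(\alpha,\beta,\gamma)$ of Eq. (3) defines a probability density

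$$\mu_*(x)\propto w_\alpha(x)\,e^{-[x^2+\gamma\phi(x)^2]/2\beta}. \tag{7}$$

Whenever Eq. (6) holds, w.h.p. all but an exponentially small fraction of the fixed points have an empirical measure $N^{-1}\sum_i\delta_{x_i}$ within Kolmogorov distance $\varepsilon$ of such a $\mu_*$. They also have $|\mathbf x|^2/N$ within $\varepsilon$ of $\langle x^2\rangle_{\mu_*}$ [Sec. A.3].

*Networks with input.*—For every $D>0$ and every $g$ with $R>1$, there is $\kappa>0$ such that, w.h.p.,

$$\tfrac1N\ln N_{\rm fp}\le c-\kappa \tag{8}$$

[Sec. A.3]. The reason is that the rate $c$ requires an unusually weak input, with $|\boldsymbol\eta|^2/N\simeq D-D^2\gamma/\beta g^2<D$.

*From pairs of points to single networks.*—The lower bounds start from the mass $Z$ of points at which the velocity is extremely small. A two-point calculation shows that $Z$ reaches half its mean with polynomially small probability at worst. It also shows that almost all pairs of such points have the same overlap. This limits the influence of any one row of $\mathbf J$, so $\ln Z$ concentrates. Most of the mass lies next to exact fixed points, and the close pairs limit how much of it one fixed point can hold. The count then follows from the Cauchy-Schwarz inequality, without evaluating a determinant.

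*Discussion.*—Typical numbers of equilibria have been computed with the replica method for Lotka-Volterra equations [7], for solvable non-reciprocal models [8,9], and for a threshold-linear network [10]. The last of these is closest to our setting. It finds a transition that coincides with chaos and a typical rate below the mean rate, in line with Eqs. (4), (5), and (8). Rigorous second moment results exist for isotropic fields on the sphere [11,12]. The idea of proving concentration one constraint at a time comes from the theory of the perceptron [13,14]. The Gaussian-weighted length used below is the functional of [15].

Two questions remain open. First, we do not determine the exact typical rate for $D>0$. Second, $g_1$ and $g_2$ are not explicit, and between them we prove only Eq. (5). There, Eq. (6) would follow from the bound (S10) on a double integral, which we have not established for intermediate $g$.

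# Supplemental Material

$\mathbb E$ and $\mathbb P$ refer to the disorder. The constants $C,\kappa>0$ do not depend on $N$ and may change from line to line. We set $\boldsymbol\Lambda=\operatorname{diag}\phi'(\mathbf x)$ and

$$\mathbf v(\mathbf x)=\big(g\phi(\mathbf x)/\sqrt N,\ \sqrt D\big),\qquad \beta(\mathbf x)=|\mathbf v(\mathbf x)|^2 .$$

Then $y_i(\mathbf x)=\boldsymbol\xi_i\cdot\mathbf v(\mathbf x)-x_i$, with independent standard Gaussian rows $\boldsymbol\xi_i\in\mathbb R^{N+1}$. Brouwer's theorem gives $N_{\rm fp}\ge1$.

We use the following bound [16]. If an $n\times n$ matrix $\mathbf B$ has independent Gaussian entries of variance $\sigma^2$ and arbitrary means, then

$$\mathbb P(\|\mathbf B^{-1}\|\ge L)\le2.35\sqrt n/(\sigma L). \tag{S1}$$

## A. Upper bounds

### 1. The variational problem

*A length inequality.* Let $r_\alpha=\operatorname{sgn}(x)\sqrt{x^2+\alpha\phi^2}$. Then $r_\alpha'=(x+\alpha\phi\phi')/r_\alpha>0$ and $w_\alpha^2-r_\alpha'^2=\alpha(\phi-x\phi')^2/r_\alpha^2$. Hence

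$$0\le w_\alpha-r_\alpha'\le\frac{\alpha(\phi-x\phi')^2}{2r_\alpha^2r_\alpha'}\le\frac{\alpha(\phi-x\phi')^2}{2x^2}.$$

Multiply by $n_\beta(r_\alpha)\le n_\beta(x)$ and use $\int r_\alpha'\,n_\beta(r_\alpha)\,dx=1$. This gives

$$\big\langle w_\alpha e^{-\alpha\phi^2/2\beta}\big\rangle_\beta\le1+\frac{\alpha\,d(\beta)}{2\beta},\qquad d(\beta)=\beta\Big\langle\frac{(\phi-x\phi')^2}{x^2}\Big\rangle_\beta . \tag{S2}$$

The odd function $\phi-x\phi'$ is increasing and $O(x^3)$. Substituting $x=\sqrt\beta z$ shows that $d$ is increasing and $O(\beta^3)$. Gaussian integration by parts of $\phi^2/x$ gives $d(\beta)=\beta\langle\phi'^2\rangle_\beta-\langle\phi^2\rangle_\beta$, so

$$g^2d(\beta_0)=D+\beta_0(R^2-1). \tag{S3}$$

For $D=0$ and $g>1$ we have $\beta_0>0$, and Eq. (S3) gives $R>1$. For $D=0$ and $g\le1$ we have $\beta_0=0$ and $R=g$.

*Non-chaotic phase.* Let $R\le1$. For $\beta\ge\beta_0$, choose $\gamma=0$. Since $\langle\phi'^2\rangle_\beta$ decreases with $\beta$,

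$$\Phi\le\frac\alpha2\big(\langle\phi'^2\rangle_\beta-g^{-2}\big)\le0 .$$

For $\beta<\beta_0$, choose $\gamma=\alpha$. By Eqs. (S2) and (S3),

$$\Phi\le\frac{\alpha}{2\beta}\big[d(\beta)-D/g^2\big]\le0 .$$

Thus $c\le0$.

The line $R=1$ is also the chaos transition defined in [4, C.3]. In the notation used there, the stability condition makes the mean-field potential strictly concave, so the other two conditions force $c_\infty=c_0=\beta_0$.

*Chaotic phase.* Let $R>1$. Jensen's inequality at $\beta=\beta_0$ gives $c\ge c_->0$.

The function $\inf_\gamma\Phi$ is upper semicontinuous. It equals $-\infty$ unless $D<\beta<D+g^2$. In that interval $\Phi$ is strictly convex and coercive in $\gamma$, so the minimizer is smooth in $(\alpha,\beta)$. Moreover, $\partial_\alpha\Phi<0$ for $\alpha\ge g^2$, $\Phi(0,\beta,0)=0$, and $\Phi(\alpha,\beta,\alpha)\le C\alpha\beta^2$.

The optimizers therefore form a nonempty compact set of stationary points with $0<\alpha<g^2$. Stationarity gives the equations of [4],

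$$\langle\phi'^2/w_\alpha^2\rangle_{\mu_*}=g^{-2},\qquad \beta=g^2\langle\phi^2\rangle_{\mu_*}+D,\qquad \langle x^2\rangle_{\mu_*}=\beta(1-\gamma/g^2). \tag{S4}$$

Inserting them into $\int(x\mu_*)'dx=0$ yields

$$\frac\gamma\beta\Big[\frac D{g^2}+\langle\phi\,(\phi-x\phi')\rangle_{\mu_*}\Big]=\alpha\Big\langle\frac{|x\phi'\phi''|}{w_\alpha^2}\Big\rangle_{\mu_*}. \tag{S5}$$

Hence $0<\gamma<g^2$.

### 2. Kac-Rice formula

*Fixed points near the origin.* Let $D=0$. W.h.p. $\|\mathbf J\|\le3g$. A nonzero fixed point with $\beta(\mathbf x)\le N^{-5}$ then has $|\mathbf x|\le3N^{-2}$, and therefore $|(1-\mathbf J)\mathbf x|\le CN^{-4}|\mathbf x|$. By Eq. (S1), w.h.p. there is no such point. For any $D$ we may thus restrict to $\beta(\mathbf x)>N^{-5}$.

*Determinant.* Let $\mathcal E$ be an event defined by an open set of inputs $\boldsymbol\eta$. By the weighted Kac-Rice formula [17, Thms. 6.2, 6.4 and Prop. 6.5], the mean number of fixed points, counted only on $\mathcal E$, has density

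$$\prod_in_{\beta(\mathbf x)}(x_i)\ \mathbb E\big[\,|\det\mathbf y'(\mathbf x)|\,1_{\mathcal E}\ \big|\ \mathbf y(\mathbf x)=0\big].$$

We bound the determinant through its second moment, as done for $D=0$ in [5]. Under the conditioning, $-\mathbf y'=\mathbf M+\mathbf X\boldsymbol\Sigma$, where the $X_{ij}$ are independent $\mathcal N(0,1/N)$ and

$$M_{ij}=\delta_{ij}-\frac{g^2x_i\phi(x_j)\phi'(x_j)}{N\beta(\mathbf x)},\qquad \boldsymbol\Sigma^{\rm T}\boldsymbol\Sigma\le g^2\boldsymbol\Lambda^2 .$$

We have

$$\mathbb E\det(\mathbf M+\mathbf X\boldsymbol\Sigma)^2=\int_0^\infty Ne^{-Nz}\det(\mathbf M^{\rm T}\mathbf M+z\boldsymbol\Sigma^{\rm T}\boldsymbol\Sigma)\,dz .$$

To see this, reduce to $\mathbf M=1$ and diagonal $\boldsymbol\Sigma$ by continuity and orthogonal invariance. Then expand in principal minors of $\mathbf X$. These are orthogonal, and those of order $k$ have second moment $k!/N^k$.

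Since $\mathbf M^{\rm T}\mathbf M-1$ has rank at most two, the determinant on the right is at most $(1+\|\mathbf M\|^2)^2\prod_iw_{zg^2}(x_i)^2$. Here $\|\mathbf M\|\le1+g|\mathbf x|/\sqrt{N\beta(\mathbf x)}$. The function $e^{-Nz}\prod_iw_{zg^2}(x_i)^2$ decreases for $z\ge1$, and does so at rate at least $N/2$ for $z\ge2$. By Cauchy-Schwarz, the conditional expectation above is at most

$$C\sqrt N\,e^{|\mathbf x|^2/N\beta(\mathbf x)}\ \mathbb P(\mathcal E\,|\,\mathbf y(\mathbf x)=0)^{1/2}\max_{0\le\alpha\le g^2}e^{-N\alpha/2g^2}\prod_iw_\alpha(x_i).$$

*Integration.* Round $\alpha$ up to a grid of mesh $g^2/N$. Split space into cells $b\le\beta(\mathbf x)\le b(1+1/N)$, and put $\beta=b(1+4/N)$. This produces $O(N^2\ln N)$ pairs $(\alpha,\beta)$. On each cell $\sum_i\phi(x_i)^2=N(\beta-D)/g^2+O(\beta)$. For any $\gamma$, the corresponding term of the density is therefore at most

$$C\sqrt N\,e^{C|\gamma|}\,e^{N\Phi(\alpha,\beta,\gamma)}\ \mathbb P(\mathcal E\,|\,\mathbf y(\mathbf x)=0)^{1/2}\prod_i\mu_{\alpha\beta\gamma}(x_i), \tag{S6}$$

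where $\mu_{\alpha\beta\gamma}$ is the probability density of the form (7).

For small $\beta$ take $\gamma=\alpha$, so that $\Phi\le\varepsilon$. On the remaining compact range of $(\alpha,\beta)$, finitely many values of $\gamma$ suffice to achieve $\Phi\le\max(c,0)+\varepsilon$. The mean count is thus at most $e^{N\max(c,0)+o(N)}$. Markov's inequality proves Eq. (4) and the upper bound in Eq. (5). For $D>0$ no fixed points were discarded, so the bound applies to $\mathbb EN_{\rm fp}$.

### 3. Dominant fixed points

Let $R>1$. Call a point *regular* if, for some optimizer, its empirical measure is within $\varepsilon$ of $\mu_*$ and $|\mathbf x|^2/N$ is within $\varepsilon$ of $\langle x^2\rangle_{\mu_*}$.

By upper semicontinuity, the pairs $(\alpha,\beta)$ outside any neighborhood of the optimizers contribute at most $e^{N(c-\kappa)}$. Near an optimizer, use its value of $\gamma$ in Eq. (S6). The Dvoretzky-Kiefer-Wolfowitz and Bernstein inequalities show that irregular points have exponentially small product measure, at a rate that stays bounded below as the neighborhood shrinks. Meanwhile $\Phi\to c$. The mean number of irregular fixed points is therefore at most $e^{N(c-\kappa)}$. Together with Eq. (6), this proves the statement after Eq. (7).

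Now let $D>0$ and $\mathcal E=\{\,\big||\boldsymbol\eta|^2/N-D\big|<\varepsilon\}$, which holds w.h.p. Given $\mathbf y(\mathbf x)=0$, the $\eta_i$ are independent Gaussians with means $Dx_i/\beta(\mathbf x)$ and variance $D-D^2/\beta(\mathbf x)$. At a regular point, Eq. (S4) shows that $|\boldsymbol\eta|^2/N$ has conditional mean

$$D-D^2\gamma/\beta g^2+O(\varepsilon).$$

Since $\gamma$ is bounded below on the optimizers, $\mathbb P(\mathcal E\,|\,\mathbf y(\mathbf x)=0)\le e^{-\kappa N}$ for small $\varepsilon$. Equation (S6) gives $\mathbb E[N_{\rm fp}1_{\mathcal E}]\le e^{N(c-\kappa)}$, and Eq. (8) follows.

## B. Lower bounds

### 1. Pair condition

Let $\mu$ be a probability density such that $\ln(\mu/n_\beta)$ is bounded, where $\beta=g^2\langle\phi^2\rangle_\mu+D$. For $|\rho|<1$ write $t=1-\rho^2$ and $\tilde\phi=\phi(\tilde x)$, and define

$$\Psi(\rho)=\Big\langle\frac{n_{\beta t}(\tilde x-\rho x)}{n_\beta(\tilde x)}\,e^{U(x,\tilde x)}\Big\rangle_{\mu\otimes\mu},$$

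$$U=\lambda_1(g^2\phi\tilde\phi+D-\rho\beta)+\lambda_2(g^2\phi^2+g^2\tilde\phi^2+2D-2\beta).$$

**Proposition.** Suppose there are locally bounded functions $\lambda_1(\rho),\lambda_2(\rho)$ and a number $\rho_*\in[0,1)$ such that on each compact subset of $(-1,1)$, for some $\kappa>0$,

$$\Psi(\rho)\le e^{-\kappa(\rho-\rho_*)^2}. \tag{S7}$$

Then for all $\alpha\ge0$ and $\varepsilon>0$, w.h.p.,

$$\tfrac1N\ln N_{\rm fp}\ge s-\varepsilon,\qquad s=\Big\langle\ln\frac{w_\alpha n_\beta}{\mu}\Big\rangle_\mu-\frac\alpha{2g^2}.$$

The rest of Sec. B proves this. We may assume $0<\varepsilon<s$.

### 2. Second moment

Let $T$ be the set of $\mathbf x$ satisfying

$$|\beta(\mathbf x)-\beta|\le\frac1N,\qquad \max_i|x_i|\le\ln N,\qquad |\mathbf x|^2\le CN,$$

$$\sum_i\ln\frac{w_\alpha n_\beta}{\mu}(x_i)\ge N\Big\langle\ln\frac{w_\alpha n_\beta}{\mu}\Big\rangle_\mu-N^{3/4}.$$

Under $\mu^{\otimes N}$ the first condition has probability of order $N^{-1/2}$, by the local limit theorem for nonlattice sums [18]. The others fail with probability smaller than any power of $N$. The conditioned measure $\mu_T$ thus obeys $\mu_T\le C\sqrt N\mu^{\otimes N}$.

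With $\delta=\exp(-N^{0.6})$, define

$$W_i(\mathbf x)=\frac{n_{\delta^2}(y_i(\mathbf x))}{n_{\beta(\mathbf x)+\delta^2}(x_i)},\qquad Z=\int d\mu_T\prod_iW_i .$$

The $W_i$ are independent with mean one, so $\mathbb EZ=1$. For two points, Gaussian regression gives

$$\mathbb E\,W_i(\mathbf x)W_i(\tilde{\mathbf x})=\frac{n_\Delta(\tilde x_i-\rho x_i)}{n_{\beta(\tilde{\mathbf x})+\delta^2}(\tilde x_i)},\qquad \rho=\frac{\mathbf v\cdot\tilde{\mathbf v}}{\beta(\mathbf x)+\delta^2}, \tag{S8}$$

where

$$\Delta=|\tilde{\mathbf v}-\rho\mathbf v|^2+\delta^2(1+\rho^2)=\beta(1-\rho^2)+O(1/N).$$

On $T$, replacing all $N$ denominators by $n_\beta(\tilde x_i)$ costs a bounded factor. We call a pair *close* if $\Delta<\Delta_0$, for a small constant $\Delta_0$, and *distant* otherwise.

*Close pairs.* The form $w_\alpha dx$ is arc length on the curve $(x,\sqrt\alpha\,\phi(x))$. This curve is a graph with bounded slope and curvature, so its length inside any disc of radius $r$ is at most $2r(1+Cr)$. Integrating this bound against $-n_\Delta'(r)\,dr$ gives, for all $a,b$,

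$$\int d\tilde x\ w_\alpha(\tilde x)\,n_\Delta(\tilde x-a)\,e^{-\alpha(\tilde\phi-b)^2/2\Delta}\le1+C\sqrt\Delta . \tag{S9}$$

By the definition of $\Delta$,

$$1\le e^{N\alpha/2g^2}\prod_ie^{-\alpha[\phi(\tilde x_i)-\rho\phi(x_i)]^2/2\Delta}.$$

Multiply the product of the factors (S8) by the right side. Divide the range $[-2,2]\times[\delta^2,\Delta_0]$ of $(\rho,\Delta)$ into $e^{o(N)}$ squares of side $\delta^5$. Freezing $(\rho,\Delta)$ within a square changes the logarithm of the product by $O(\delta N\ln^2N)$.

The last condition in $T$ replaces $e^{N\alpha/2g^2}\prod_i(\mu/n_\beta)(\tilde x_i)$ by the upper bound $e^{-Ns+o(N)}\prod_iw_\alpha(\tilde x_i)$. We can now integrate over all $\tilde{\mathbf x}$ with Eq. (S9). For small $\Delta_0$, the contribution $Z_{\rm close}$ of close pairs to $Z^2$ satisfies

$$\mathbb EZ_{\rm close}\le e^{-N(s-\varepsilon/3)}.$$

*Distant pairs.* Here $\rho$ lies in a compact subset of $(-1,1)$, which we divide into intervals of length $1/N$. Within an interval, freezing $\rho$ and setting $\Delta=\beta t$ costs a bounded factor, and $\sum_iU(x_i,\tilde x_i)=O(1)$. The interval therefore contributes at most $CN\Psi(\rho)^N$ to $\mathbb EZ^2$. By Eq. (S7), $\mathbb EZ^2\le CN^2$. The Paley-Zygmund inequality gives

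$$\mathbb P(Z\ge1/2)\ge\kappa N^{-2}.$$

*One row removed.* Define $Z_j$ like $Z$ but without $W_j$. For distant pairs this multiplies the bound by at most $e^{C\ln^2N}$, since the omitted factor (S8) is at least $e^{-C\ln^2N}$ on $T$. For close pairs it replaces one integral (S9) by $\langle w_\alpha\rangle_\beta$.

Let $\tau=N^{-0.1}$, and call a pair *exceptional* if $|\rho-\rho_*|>\tau$. By the two estimates above, exceptional pairs contribute at most $\exp(-\kappa N^{0.8})$ to $\mathbb EZ_j^2$.

### 3. Concentration

Write $Z=Z_jY$ with $Y=\int W_j\,d\mathcal G$. The probability measure $d\mathcal G\propto\prod_{i\ne j}W_i\,d\mu_T$ is independent of $\boldsymbol\xi_j$.

**Lemma.** Suppose exceptional pairs have $\mathcal G\otimes\mathcal G$-mass at most $\epsilon_N=\exp(-N^{0.7})$. Then $Y\ge e^{-C\ln^2N}$, except with a probability over $\boldsymbol\xi_j$ that is smaller than any power of $N$, uniformly in $\mathcal G$.

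*Proof.* We first remove the common component of the vectors $\mathbf v$. If $\rho_*=0$, set $\mathbf v^\perp=\mathbf v$ and $\mathcal G'=\mathcal G$.

Otherwise, let $\bar{\mathbf v}=\int\mathbf v\,d\mathcal G$, and let $\mathbf v^\perp$ be the part of $\mathbf v$ orthogonal to $\bar{\mathbf v}$. Let $\mathcal G'$ be $\mathcal G$ conditioned on the points whose exceptional partners have mass at most $\sqrt{\epsilon_N}$. These points have mass at least $1-\sqrt{\epsilon_N}$. For them, $\mathbf v\cdot\bar{\mathbf v}$ equals $\rho_*\beta+O(\tau)$, as does $|\bar{\mathbf v}|^2$. We condition on $\boldsymbol\xi_j\cdot\bar{\mathbf v}/|\bar{\mathbf v}|$, which we may assume to be at most $\ln N$ in modulus.

In both cases $|\mathbf v^\perp|^2=\beta(1-\rho_*)+O(\tau)$, and $\mathbf v^\perp\cdot\tilde{\mathbf v}^\perp=O(\tau)$ for non-exceptional pairs. Moreover $y_j=\boldsymbol\xi_j\cdot\mathbf v^\perp-b(\mathbf x)$ with $|b|\le C\ln N$. Hence $W_j\ge e^{-C\ln^2N}\hat W$, where

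$$\hat W=\frac{n_{\delta^2}(\boldsymbol\xi_j\cdot\mathbf v^\perp-b)}{n_{|\mathbf v^\perp|^2+\delta^2}(b)} .$$

It suffices to show that $\hat Y=\int\hat W\,d\mathcal G'\ge1/2$. For fixed $m$,

$$\mathbb E(\hat Y-1)^{2m}=\int Q\ d\mathcal G'^{\otimes2m},\qquad Q=\mathbb E\prod_{a=1}^{2m}\big[\hat W(\mathbf x^a)-1\big].$$

Tuples containing an exceptional pair contribute at most $C_m\epsilon_N(e^{C\ln^2N}/\delta)^{2m}$, which is smaller than any power of $N$.

For the other tuples and any $S\subset\{1,\dots,2m\}$, the mean of $\prod_{a\in S}\hat W(\mathbf x^a)$ is a joint Gaussian density divided by its marginals:

$$\det(1+\mathbf K_S)^{-1/2}\exp\Big\{-\tfrac12\mathbf u_S^{\rm T}\big[(1+\mathbf K_S)^{-1}-1\big]\mathbf u_S\Big\}.$$

Here $1+\mathbf K$ is a correlation matrix with $K_{ab}=O(\tau)$, and $u_a=O(\ln N)$. Thus $Q$ is analytic in $\mathbf K$ and bounded by $C_m$ on the complex polydisc $|K_{ab}|\le1/\ln^2N$.

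If row $a$ of $\mathbf K$ vanishes, the terms $S$ and $S\cup\{a\}$ cancel, so $Q=0$. Every monomial in the Taylor series of $Q$ therefore involves all $2m$ indices and has degree at least $m$. The Schwarz lemma gives $|Q|\le C_m(\tau\ln^2N)^m$. Markov's inequality with large $m$ completes the proof. ∎

Let $F=\max(\ln Z,-N^{0.7})$, and define $F_j$ likewise from $Z_j$. We claim that $\|F-F_j\|_m\le C_m\ln^2N$ for every $m$.

In one direction, $F-F_j\le\max(\ln Y,0)$, which has an exponential tail because $\mathbb EY=1$.

In the other direction, $F_j-F\le N^2$ always, and $F_j-F\le0$ if $Z_j\le\exp(-N^{0.7})$. Outside an event of probability $\exp(-N^{0.75})$, exceptional pairs contribute at most $\exp(-N^{0.75})$ to $Z_j^2$. If also $Z_j>\exp(-N^{0.7})$, the Lemma applies. It gives $F_j-F\le C\ln^2N$ except with superpolynomially small probability. This proves the claim.

Since $F_j$ does not depend on row $j$, the martingale differences of $F$ along the rows obey the same bound. Burkholder's inequality yields

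$$\|F-\mathbb EF\|_m\le C_m\sqrt N\ln^2N .$$

So $|F-\mathbb EF|\le N^{0.51}$ except with probability $o(N^{-2})$. This event must intersect $\{Z\ge1/2\}$, which forces $\mathbb EF\ge-N^{0.51}-1$. We conclude that, w.h.p.,

$$Z\ge\exp(-3N^{0.51}).$$

### 4. Exact fixed points

Call $\mathbf x$ *good* if

$$|\mathbf y(\mathbf x)|\le N\delta,\qquad \|\mathbf J\|\le N,\qquad \|\mathbf y'(\mathbf x)^{-1}\|\le\exp(N^{0.56}).$$

Then $\mathbf y'$ is $N$-Lipschitz, and $\mathbf z\mapsto\mathbf z-\mathbf y'(\mathbf x)^{-1}\mathbf y(\mathbf z)$ contracts the ball of radius $\sqrt\delta$ around $\mathbf x$ into itself. This ball therefore contains a fixed point.

The mean contribution to $Z$ of points that are not good is the probability of not being good under the disorder law tilted by $\prod_iW_i(\mathbf x)$, averaged over $\mu_T$. Under the tilt, the $y_i$ are independent Gaussians with means $O(\delta^2\ln N)$ and variance below $\delta^2$. The components of the $\boldsymbol\xi_i$ orthogonal to $\mathbf v$ are unchanged. The first two conditions thus fail with probability at most $e^{-N}$.

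For the third, write $-\mathbf y'=\mathbf B\boldsymbol\Lambda$ with $\mathbf B=\boldsymbol\Lambda^{-1}-\mathbf J$. On $T$ we have $\|\boldsymbol\Lambda^{-1}\|\le N^2$. Let $\mathbf e=\phi(\mathbf x)/|\phi(\mathbf x)|$. Then $|\mathbf B\mathbf e|\ge1/N$ except with probability $e^{-N}$:

- For $D>0$, the entries of $\mathbf J\mathbf e$ are independent Gaussians of variance at least $g^2D/N\beta(\mathbf x)$.
- For $D=0$, the entries of $\mathbf B\phi(\mathbf x)$ are $\sinh x_i\cosh x_i-x_i-y_i$, and some $|x_i|$ exceeds a positive constant.

In orthonormal bases that start with $\mathbf e$ and $\mathbf B\mathbf e/|\mathbf B\mathbf e|$, the matrix $\mathbf B$ is block triangular. Given $\mathbf J\mathbf e$, its diagonal block of size $N-1$ has independent Gaussian entries of variance $g^2/N$. Apply Eq. (S1) to this block with $L=\exp(N^{0.55})$. Inverting the triangular form loses only powers of $N$. Hence $\mathbf x$ is good except with tilted probability $\exp(-N^{0.54})$.

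By Markov's inequality and Sec. B.3, good points carry at least half of $Z$ w.h.p. Assign each to its nearest fixed point, and let $z_k$ be the mass assigned to the $k$th. Two points assigned to the same fixed point have $\Delta=O(\delta)$, so they are close. Therefore

$$\frac{Z^2}4\le\Big(\sum_kz_k\Big)^2\le N_{\rm fp}\sum_kz_k^2\le N_{\rm fp}\,Z_{\rm close}.$$

Since $Z_{\rm close}\le e^{-N(s-\varepsilon/2)}$ w.h.p., the Proposition follows. ∎

## C. Verification of the pair condition

### 1. The whole chaotic phase

Let $R>1$ and take $\mu=n_{\beta_0}$, so that $\max_\alpha s=c_-$. Then $\Psi$ is the mean of $e^U$ over a Gaussian pair with correlation $\rho$. By the Hermite expansion of the odd function $\phi$, the mean of $g^2\phi\tilde\phi+D-\rho\beta_0$ over this pair is

$$h(\rho)=D(1-\rho)+\sum_{n\ \rm odd}a_n(\rho^n-\rho),$$

where $a_n\ge0$, $\sum a_n=\beta_0-D$, and $\sum na_n=\beta_0R^2$.

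The function $h$ is positive on $(-1,0)$ and strictly convex on $[0,1]$. It satisfies $h(0)=D$, $h(1)=0$, and $h'(1)=\beta_0(R^2-1)>0$. It therefore has exactly one zero $\rho_*$ in $(-1,1)$, which is nonnegative and simple.

With $\lambda_1=-h/g^4$ and $\lambda_2=0$, Hoeffding's lemma gives $\Psi\le e^{-h^2/2g^4}$. This proves Eq. (S7), and with it the lower bound in Eq. (5).

### 2. The optimal measure

From now on $D=0$, $g>1$, and $\mu=\mu_*$ for any optimizer. Equation (S4) gives $s=c$. Define the planar curve

$$\mathbf p(x)=\big(x,\sqrt\gamma\,\phi(x)\big)/\sqrt\beta ,$$

for which $\langle|\mathbf p|^2\rangle_{\mu_*}=1$. Choose $\lambda_1=\gamma\rho/(g^2\beta t)$ and $\lambda_2=-\rho\lambda_1/2$. Since $\mu_*$ is even, so is $\Psi$. Equation (6) follows if

$$\Psi(\rho)=\frac1{\sqrt t}\Big\langle e^{-\rho^2(|\mathbf p|^2+|\tilde{\mathbf p}|^2)/2t}\cosh\frac{\rho\,\mathbf p\cdot\tilde{\mathbf p}}t\Big\rangle_{\mu_*\otimes\mu_*}\le1-\kappa\rho^2 \tag{S10}$$

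for $0\le\rho<1$. Expanding at zero gives

$$\Psi=1-\rho^2\det\langle\mathbf p\mathbf p^{\rm T}\rangle_{\mu_*}+O(\rho^4). \tag{S11}$$

### 3. Near the transition

In this subsection the constants are uniform as $g\to1$. The inequalities $\phi'^2\le\phi'=1-\phi^2\le1$ and $\phi^2\le x^2$, inserted into Eq. (S4), give $\alpha,\beta,\gamma\le g^2-1$. Thus

$$\tfrac12e^{-\gamma x^2/2\beta}\le\mu_*/n_\beta\le2 .$$

The left side of Eq. (S5) is then at most $C\gamma\beta$, and the right side is at least $\kappa\alpha\beta$. Hence $\alpha\le C\gamma$.

Write $\mathbf p=r(\cos\theta,\sin\theta)$, with signed radius $r=r_\gamma/\sqrt\beta$ and $\theta=\arctan(\sqrt\gamma\,\phi/x)$. The density of $r$ is $\sigma(r)n_1(r)$, where

$$\sigma\propto\frac{w_\alpha}{r_\gamma'}=\frac{w_\alpha\sqrt{1+\gamma\phi^2/x^2}}{1+\gamma\phi'\phi/x}.$$

This function is even, and $|\ln[\sigma(r)/\sigma(0)]|\le C\gamma\min(1,\beta r^2)$. So $\sigma\ge1/2$, and its variance under $n_1$ is at most $C\gamma^2\beta^2$.

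*Radial part.* Replacing $\mathbf p\cdot\tilde{\mathbf p}$ by $r\tilde r$ increases the integrand in Eq. (S10) everywhere. By Mehler's formula, the result is

$$\sum_{n\ \rm even}\rho^n\sigma_n^2\le1+C\gamma^2\beta^2\rho^2,$$

where $\sigma_n$ are the Hermite coefficients of $\sigma$.

*Angular part.* We bound the increase from below on the region $r,\tilde r\in[1,2]$, $|r-\tilde r|\le\sqrt t$. There $|d\theta/dr|$ is comparable to $\sqrt\gamma\,\beta$. With $z=\rho r\tilde r/t$, the quantity $u=z[1-\cos(\theta-\tilde\theta)]$ is thus comparable to $\rho\gamma\beta^2(r-\tilde r)^2/t$, and is at most $\rho/2$. Since $z\ge\rho$,

$$\cosh z-\cosh(z-u)\ge u\sinh(z-u)\ge\kappa\rho\,u\,e^z .$$

Also $z-\rho^2(r^2+\tilde r^2)/2t\ge-1/2$. The integrand therefore increased by at least $\kappa\rho^2\gamma\beta^2(r-\tilde r)^2t^{-3/2}$, and the integral by at least $\kappa\rho^2\gamma\beta^2$.

Together,

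$$\Psi(\rho)\le1-\rho^2\gamma\beta^2(\kappa-C\gamma).$$

Since $\gamma\le g^2-1$, Eq. (S10) holds for $g$ close to one.

### 4. Strong coupling

The limiting parameters below were obtained by an asymptotic calculation in [4]. We need to show that every global optimizer converges to them. Let

$$a=\sqrt{2/\pi},\qquad f(A)=e^{-A^2/2}+\int_{-A}^An_1 .$$

Since $f'(A)=(a-A)e^{-A^2/2}$, the unique maximum of $f$ is $f(a)>1$.

*Limit of the optimizers.* Suppose $\beta\to\infty$, $\alpha/\beta\to A^2$, and $\gamma/\beta\to\Gamma$. In the coordinates $(X,u)=(x/\sqrt\beta,\phi)$, the measure $w_\alpha e^{-\gamma\phi^2/2\beta}n_\beta\,dx$ converges, with uniformly Gaussian tails, to the sum of two parts:

- $e^{-\Gamma/2}n_1(X)\,dX$ on the two rays $u=\operatorname{sgn}X$;
- $Ae^{-\Gamma u^2/2}du/\sqrt{2\pi}$ on the segment $X=0$, $|u|\le1$.

Indeed, $w_\alpha=1+o(1)$ for $|x|>\beta^{1/4}$, and $w_\alpha=\sqrt\alpha\,\phi'+O(1)$ elsewhere.

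Take $\alpha=a^2\beta$ and $\beta=qg^2$, where $q$ is the normalized mean of $u^2$ in this limit at $A=a$, $\Gamma=a^2$. As $g\to\infty$, the convex functions $\Gamma\mapsto\Phi(\alpha,\beta,\Gamma\beta)$ converge to a strictly convex function with minimum $\ln f(a)$ at $\Gamma=a^2$. Hence $\liminf c\ge\ln f(a)>0$.

Next we show that $\beta/g^2$ stays bounded below at the optimizers. Let $\nu=w_\alpha e^{-\alpha\phi^2/2\beta}n_\beta$, so that $c=\langle\ln(\nu/\mu_*)\rangle_{\mu_*}$. The total mass of $\nu$ is at most $2$, because $w_\alpha\le1+\sqrt\alpha\,\phi'$. Its mass on $|x|\le\varepsilon$ is at most $w_\alpha(0)/w_\alpha(\varepsilon)\le\cosh^2\varepsilon$. With $m=\mu_*(|x|>\varepsilon)\le\beta/[g\phi(\varepsilon)]^2$, the log-sum inequality gives

$$c\le(1-m)\ln\frac{\cosh^2\varepsilon}{1-m}+m\ln\frac2m .$$

If $\beta/g^2\to0$ along a sequence, this would force $c\to0$, a contradiction.

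Since $\alpha,\gamma<g^2$, we may pass to subsequences on which $\alpha/\beta$, $\gamma/\beta$, and $\beta/g^2$ converge. By the first and third equations in (S4), both $\alpha/g^2$ and $\gamma/g^2$ tend to the probability of the segment. So $\Gamma=A^2$ and $c\to\ln f(A)$, which forces $A=a$.

The law of $\mathbf p$ thus converges to the density $n_1(|\mathbf p|)/f(a)$, with respect to arc length, on a step-shaped curve. This curve consists of the segment $\{0\}\times[-a,a]$ and two horizontal rays.

*The step curve.* For finite $g$, completing the square in Eq. (S10) gives

$$\Psi(\rho)=\frac{\langle L_t(\rho\mathbf p)\rangle_{\mu_*}}{L_1(0)},\qquad L_t(\mathbf q)=\int\frac{w_\alpha}{w_\gamma}\,n_t(|\tilde{\mathbf p}-\mathbf q|)\,|d\tilde{\mathbf p}| .$$

As $g\to\infty$, $w_\alpha/w_\gamma\to1$ uniformly and $L_1(0)\to f(a)$. We now evaluate $L_t$ on the step curve. For $\mathbf p=(p_1,p_2)$ put

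$$A_\pm=\frac{a\pm\rho p_2}{\sqrt t},\qquad V=\int_{-A_-}^{A_+}n_1 .$$

Adding the segment and the two rays,

$$L_t(\rho\mathbf p)=Ve^{-\rho^2p_1^2/2t}+e^{-A_-^2/2}\int_{-\infty}^{\rho p_1/\sqrt t}n_1+e^{-A_+^2/2}\int_{\rho p_1/\sqrt t}^\infty n_1 .$$

For $\mathbf p$ on the segment this equals $[f(A_-)+f(A_+)]/2\le f(a)$.

On the upper ray, $p_2=a$ and $p_1$ is half-Gaussian. The lower ray is symmetric. With $\omega=\frac2\pi\arcsin\rho$, the three $p_1$-dependent factors have means $\sqrt t$, $(1+\omega)/2$, and $(1-\omega)/2$. Using the formula for $f'$, the mean of $L_t(\rho\mathbf p)-f(a)$ over the ray is

$$\frac12\int_{A_-}^{A_+}\big(\omega z-|z-a|\big)e^{-z^2/2}dz-(1-\sqrt t)\,V . \tag{S12}$$

We bound the integrand by its positive part. For $z\le a$, drop the exponential. For $z=a+u$ with $u>0$, use $e^{-z^2/2}\le e^{-a^2/2-au}$ and $\omega a-(1-\omega)u\le\omega a\,e^{-(1-\omega)u/\omega a}$. The first term of Eq. (S12) is then at most

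$$\frac{\omega^2}2\Big[\frac{a^2}{2(1+\omega)}+\frac{a^2e^{-a^2/2}}{1-\omega+\omega a^2}\Big]\le\frac{\omega^2}2\Big[\frac1{2\pi}+e^{-1/\pi}\Big]<0.444\,\omega^2 .$$

Here we used that the first bracket is convex in $\omega$ and larger at $\omega=1$ than at $\omega=0$.

For the second term, $1-\sqrt t=2\sin^2(\pi\omega/4)\ge\omega^2$. Since $A_-+A_+\ge2a$,

$$V\ge\int_0^{2a}n_1=\tfrac12\operatorname{erf}(2/\sqrt\pi)>0.444 .$$

So Eq. (S12) is negative, and the step curve has $\Psi(\rho)<1$ for all $0<\rho<1$.

*Large finite $g$.* We transfer this bound in three ranges of $\rho$.

1. Near $\rho=0$, the remainder in Eq. (S11) is uniform in $g$ because the tails are uniformly Gaussian. The determinant has a positive limit because the step curve is not a line.
2. On compact subsets of $(0,1)$, $\Psi$ converges uniformly to its value for the step curve.
3. Let $\rho\to1$ and $g\to\infty$ together. The curve is monotone in both coordinates, so $L_t\le2+o(1)$ everywhere. For bounded $\mathbf p$ at a fixed distance from the two corners, the curve near $\mathbf p$ converges to a straight line in $C^1$, so $L_t(\rho\mathbf p)\le1+o(1)$. The corners have no mass in the limit. Hence $\limsup\Psi\le1/f(a)<1$.

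Equation (S10) therefore holds for all sufficiently large $g$. This completes the proof of Eq. (6).
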